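# Iterating past the core model of L[x], and Σ¹₃ correctness from sharps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume that there is no inner model with a Woodin cardinal. We prove that for every real $x$ with a sharp, $K|\aleph_{\omega_1+1}$ iterates past $K^{L[x]}$. This establishes Schindler's principle (♣) throughout the range of the core model below a Woodin cardinal. We deduce that $K$ is $\Sigma^1_3$ correct if every real has a sharp and no mouse satisfies KP + "there is a Woodin cardinal". Correctness from sharps was previously known below finitely many strong cardinals. The tool is a new invariant of the mouse order, built from cofinalities of successor cardinals.

## 1. Introduction

How does the core model $K$ compare with the core model of an inner model $M$? Schindler [S1] showed that $K^M$ is an iterate of $K$ for suitable $M$ closed under $\omega$-sequences. In [S2] he used this to reprove Steel's theorem that $K$ is $\Sigma^1_3$ correct in the presence of a measurable cardinal.

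Whether sharps can replace the measurable cardinal has been open since the 1990s. That problem requires comparing $K$ with $K^{L[x]}$, and $L[x]$ is not closed under $\omega$-sequences.

### Previous results

Let $A$ be a $\Pi^1_2$ set of reals and let $x\in A$. The question is whether $A$ has a member in $K$.

- Jensen [DJK] and Mitchell [M] obtained positive answers from sharps, for the Dodd–Jensen core model and the core model for sequences of measures respectively.
- Steel [CMIP, Theorem 7.9] obtained a positive answer below a Woodin cardinal, using measurable cardinals. The existence of $x^\dagger$ suffices; see [S2].
- Steel and Welch [SW] obtained a positive answer from $x^\#,x^{\#\#},\dots$ below $0^\P$. The strongest form I know, stated in [S3], assumes that for some $n<\omega$ there is no inner model with $n$ strong cardinals.

Schindler [S3] isolated the following comparison principle as the key step.

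> **(♣)** If $x$ is a real and $x^\#$ exists, then some set initial segment of $K^{L[x^\#]}$ iterates past $K^{L[x]}$.

He proved (♣) below $0^\P$. He conjectured that it holds under much weaker assumptions, referring to [SW, Question 3].

### New results

Throughout, $K$ is the Jensen–Steel core model.

**Theorem A.** *Suppose there is no inner model with a Woodin cardinal. Let $\theta$ be an infinite cardinal and let $\lambda=\theta^{+\omega_1}$. If $x\subseteq\theta$ and $x^\#$ exists, then $K|\lambda^+$ iterates past $K^{L[x]}$. In particular, (♣) holds.*

**Corollary.** *If there is no inner model with a Woodin cardinal, then $x^\#\in L[x,K|\aleph_{\omega_1+1}]$ for every real $x$ that has a sharp.*

The correctness theorem uses the following hypothesis.

> **(H)** There is no inner model with a Woodin cardinal, and no iterable premouse satisfies KP + "there is a Woodin cardinal".

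(H) holds if no transitive model of KP has a Woodin cardinal. It allows a proper class of strong cardinals, and even the scheme "Ord is Woodin".

**Theorem B.** *Assume* (H). *Let $A$ be $\Pi^1_2(r)$, where $r\in K$ is a real. Suppose that for some $x\in A$ the sequence $x_0=x\oplus r$, $x_{n+1}=x_n^\#$ exists. Then $A\cap K\ne\emptyset$. In particular, if every real has a sharp, then $K$ is $\Sigma^1_3$ correct.*

### What is not proved

Theorem 0.5 of [S3] asserts that (♣) gives correctness assuming only that there is no inner model with a Woodin cardinal. Combined with Theorem A, that would remove the clause about KP. **I do not claim this stronger conclusion.**

The last step of the argument in [S3] obtains a cofinal branch by iterating a putative sharp, and infers from iterability that the branch is wellfounded. This requires the branch to be the one chosen by the iteration strategy. Lemma 6.2 proves that under (H), and I could not prove it without (H). Kruschewski and Schlutzenberg [KS] met a similar obstruction, at admissible mice with Woodin cardinals, for another conjecture of Steel.

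### Method and credit

Schindler's proof below $0^\P$ plays the cofinalities of successor cardinals of $K^{L[x]}$ against weak covering. It needs $K^{L[x]}$ not to move in the comparison. We keep the idea of using cofinalities, but let both sides move. Iteration can create new cofinalities. However, their behaviour *on a club below a cardinal of cofinality $\omega_1$* is preserved (Theorem 3.4).

Section 6 adapts Schindler's search for putative sharps [S3]. The use of Ville's lemma to identify a branch follows [KS].

## 2. Background

We work in ZFC with Mitchell–Steel premice [MS, O]. We write $o(M)$ for the height of $M$. Cardinals are infinite, and $\mu^{+M}=o(M)$ if $\mu$ is the largest cardinal of $M$. The theory ZFC⁻ includes Collection and the wellordering principle.

- A *tree* is a normal (0-maximal) iteration tree whose models are transitive.
- *Iterable* means iterable for trees of all set lengths.
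- A *base* is a passive premouse satisfying ZFC⁻.
- A base is *small* if it is 1-small, has a largest cardinal, and has no Woodin cardinal.

### Trees

Let $\mathcal T$ be a tree on a base $P$, with models $M_\alpha$, extenders $E_\alpha$ and maps $i_{\gamma\alpha}$. Put
$$\nu_\alpha=\sup\{\nu(E_\beta):\beta+1\le_T\alpha\}.$$
We use these standard facts from [MS, O].

**(T1)** If $\beta<\alpha$, then $M_\beta$ and $M_\alpha$ agree below $\mathrm{lh}(E_\beta)$, which is a cardinal of $M_\alpha$. Each extender $E$ satisfies $\mathrm{crit}(E)<\nu(E)<\mathrm{lh}(E)$ and $\nu(E)\le i_E(\mathrm{crit}(E))$. If $E$ is used before $F$ on a branch, then $\nu(E)\le\mathrm{crit}(F)$. For limit $\alpha$,
$$\nu_\alpha=\delta(\mathcal T{\restriction}\alpha):=\sup_{\beta<\alpha}\mathrm{lh}(E_\beta).$$

**(T2)** Suppose $\gamma<_T\alpha$ and $(\gamma,\alpha]_T$ has no drop in model or degree. Let $k$ be the degree and let $\kappa=\mathrm{crit}(i_{\gamma\alpha})$. Then $\kappa<\rho_k(M_\gamma)$, the two models agree below $\kappa^{+M_\gamma}=\kappa^{+M_\alpha}$, and $\rho_k(M_\alpha)=\sup i_{\gamma\alpha}[\rho_k(M_\gamma)]$.

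**(T3)** If $[0,\alpha]_T$ does not drop, then $i_{0\alpha}$ is cofinal and elementary, and
$$M_\alpha=\{i_{0\alpha}(f)(a):f\in P,\ a\in[\nu_\alpha]^{<\omega}\}.$$
If it drops, then the degree $k$ of $\alpha$ is finite, $M_\alpha$ is $k$-sound, and $M_\alpha$ is the $r\Sigma_{k+1}$ hull of $\nu_\alpha$ and one parameter.

### Comparison

For bases $P,Q$, write $P\le^*Q$ if there are trees on $P$ and $Q$ with last models $P'\trianglelefteq Q'$ such that the branch from $P$ to $P'$ does not drop.

A base $N$ *iterates past* a proper class premouse $W$ if $N\not\le^*W|\gamma$ whenever $W|\gamma$ is a base. For iterable $N$ and $W$, it follows that their coiteration does not stop at any set stage.

We use the comparison lemma in the following form [CMIP, §3].

**(Cmp)** Any two iterable bases are $\le^*$-comparable. Suppose further that $\Omega$ is inaccessible, $N$ and $W$ are iterable bases, $o(N)<\Omega=o(W)$, and $N\not\le^*W$. Then their coiteration produces a tree $\mathcal T$ on $N$ of length $\Omega+1$, and a nondropping iterate $R$ of $W$ with $o(R)=\Omega$ and $R\trianglelefteq M^{\mathcal T}_\Omega$.

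### Branches

Let $\mathcal T$ be a tree of limit length on a small base. Let $\delta=\delta(\mathcal T)$ and let $M(\mathcal T)$ be the common part model.

A level $J_\xi(M(\mathcal T))$ *kills* $\delta$ if it projects below $\delta$, or if $\delta$ is not Woodin in the next level. Let $Q(\mathcal T)$ be the least such level, if there is one. The following are standard consequences of 1-smallness and the Martin–Steel branch uniqueness theorem [O, §6].

**(Q1)** If $b$ is a cofinal wellfounded branch, then $Q(\mathcal T)$ exists and $Q(\mathcal T)\trianglelefteq M_b$. This is provable in ZFC⁻.

**(Q2)** At most one cofinal branch $b$, wellfounded or not, has $Q(\mathcal T)$ as an initial segment of $M_b$.

So an iterable small base has a unique strategy, and every tree on it follows that strategy. Such a strategy extends to stacks of trees [Sz]. Copying then gives:

**(It)** If $P$ is an iterable small base, then every premouse that embeds elementarily into an initial segment of a model of a tree on $P$ is iterable.

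### The core model

Suppose there is no inner model with a Woodin cardinal.

**(K1)** $K$ is a definable, iterable proper class premouse satisfying ZFC [JS, Theorem 1.1]. For any inner model $M$ of ZFC, $K^M$ is iterable in $V$ [CZ, §2].

**(K2)** If $\tau\ge\omega_2$ is a successor cardinal of $K$, then $\mathrm{cf}(\tau)\ge|\tau|$. In particular $\mu^{+K}=\mu^+$ for singular cardinals $\mu$ [JS, Theorem 1.1].

For each $K$-cardinal $\gamma$, the premouse $K|\gamma^{+K}$ is an iterable small base.

## 3. An invariant of the mouse order

This section uses no iterability or smallness assumption. For a cardinal $\mu$ of a premouse $M$, put
$$\chi_M(\mu)=\mathrm{cf}(\mu^{+M}),$$
with the cofinality computed in $V$. An *$\omega_1$-limit* of $M$ is an ordinal $\delta\le o(M)$ of cofinality $\omega_1$ that is a limit of $M$-cardinals.

**Definition.** Let $\theta$ be a cardinal. A premouse $M$ is *$\theta$-flat* if, for every $\omega_1$-limit $\delta$ of $M$, there is a club $C\subseteq\delta$ of $M$-cardinals on which $\chi_M$ takes only finitely many values above $\theta$.

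We fix $\theta$ and say "flat". Part (a) of the first lemma is a familiar fine structural computation.

**Lemma 3.1.** *Let $Q$ be $k$-sound and equal to the $r\Sigma_{k+1}$ hull of an ordinal $\nu$ and one parameter.*

(a) *If $\mu$ is a $Q$-cardinal and $\nu\le\mu<\rho_k(Q)$, then $\chi_Q(\mu)=\mathrm{cf}(\rho_k(Q))$.*

(b) *If $\nu<\delta\le o(Q)$ and $\delta$ is a limit of $Q$-cardinals, then $\chi_Q$ is eventually constant below $\delta$.*

*Proof.* (a) Write $\rho=\rho_k(Q)$. Then $\mu^{+Q}\le\rho$, and we may assume that the inequality is strict.

The $k$-th reduct of $Q$ is an amenable structure of height $\rho$. It is the $\Sigma_1$ hull of $\mu\cup\{q\}$ for some $q$. For $\beta<\rho$, restrict its $\Sigma_1$ Skolem function to arguments from $\mu\cup\{q\}$ and to witnesses in the $\beta$-th level of the $S$-hierarchy. By amenability this restriction belongs to $Q$. So the set $X_\beta$ of its values below $\mu^{+Q}$ is bounded in $\mu^{+Q}$.

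The sets $X_\beta$ increase with $\beta$, and their union is $\mu^{+Q}$. Hence $\mathrm{cf}(\mu^{+Q})=\mathrm{cf}(\rho)$.

(b) We have $\delta\le\rho_0(Q)$. This includes the type 3 case, where $\rho_0(Q)$ is the largest cardinal of $Q$. Let $n\le k$ be largest with $\delta\le\rho_n(Q)$. If $n=k$, apply (a). Otherwise $Q$ is $(n+1)$-sound and $\rho_{n+1}(Q)<\delta$. Then apply (a) with $n$ and $\rho_{n+1}(Q)$ in place of $k$ and $\nu$. ∎

**Lemma 3.2.** *Every initial segment of a flat premouse is flat.*

*Proof.* Let $M$ be flat, let $R\trianglelefteq M$, and let $\delta$ be an $\omega_1$-limit of $R$. By acceptability, $R$ and $M|\delta$ have the same cardinals below $\delta$.

Suppose no $Q$ with $M|\delta\trianglelefteq Q\triangleleft M$ projects below $\delta$. Then $M$ also has these cardinals below $\delta$, and flatness of $M$ supplies the club.

Otherwise take the least such $Q$. It is sound and has the same cardinals below $\delta$ as $R$. By Lemma 3.1(b), $\chi_R=\chi_Q$ is eventually constant below $\delta$. ∎

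Now let $\mathcal T$ be a tree on a base $P$, and let $M=M_\alpha$. Call an $M$-cardinal $\mu$ *free* if no extender $E$ used on $[0,\alpha]_T$ satisfies $\mathrm{crit}(E)<\mu<\nu(E)$.

Every $M$-cardinal $\mu\ge\nu_\alpha$ is free. By (T1), $\nu_\gamma$ is a free cardinal for every limit $\gamma<_T\alpha$.

**Lemma 3.3.** *In* (a) *and* (b), *suppose that $[0,\alpha]_T$ does not drop. Let $i=i_{0\alpha}$, and let $\zeta(\mu)$ be the least $\zeta$ with $i(\zeta)\ge\mu$.*

(a) *If $\mu$ is free, then $\zeta(\mu)$ is a $P$-cardinal and $\chi_M(\mu)=\chi_P(\zeta(\mu))$.*

(b) *If $\zeta$ is a limit cardinal of $P$, then $\mu=\sup i[\zeta]$ is free and $\chi_M(\mu)=\chi_P(\zeta)$.*

(c) *If $[0,\alpha]_T$ drops, then $\chi_M(\nu_\gamma)$ has the same value for all limit $\gamma<_T\alpha$ past the last drop in model or degree.*

*Proof.* (a) Let $\gamma\le_T\alpha$ be such that the extenders used on $[0,\gamma]_T$ are exactly those on $[0,\alpha]_T$ with critical point below $\mu$. Since $\mu$ is free, $\nu_\gamma\le\mu$. The map $i_{\gamma\alpha}$ is the identity below $\mu$. By (T2), replacing $\alpha$ by $\gamma$ changes neither $\mu^{+M}$ nor $\zeta(\mu)$. So assume $\nu_\alpha\le\mu$.

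Put $\zeta=\zeta(\mu)$. It is a $P$-cardinal because $i(|\zeta|^P)=|i(\zeta)|^M\ge\mu$. For limit $\beta<\zeta^{+P}$, let
$$X_\beta=\{i(f)(a):f\in P|\beta,\ a\in[\mu]^{<\omega}\}\cap\mu^{+M}.$$

Since $\mu\le i(\zeta)$, (T3) shows that each ordinal below $\mu^{+M}$ equals $i(f)(a)$ for some $a\in[\mu]^n$ and some $f:[\zeta]^n\to\zeta^{+P}$ in $P$. By acceptability such an $f$ lies in $P|\zeta^{+P}$. So the $X_\beta$ increase and have union $\mu^{+M}$.

Given $\beta$, choose $g\in P$ mapping $\zeta$ onto $P|\beta$. Since $i[\zeta]\subseteq\mu$,
$$X_\beta\subseteq\{i(g)(\xi)(a):\xi<\mu,\ a\in[\mu]^{<\omega}\}.$$
The right side is a set of size at most $\mu$ in $M$. Hence $X_\beta$ is bounded in $\mu^{+M}$. It follows that $\mathrm{cf}(\mu^{+M})=\mathrm{cf}(\zeta^{+P})$.

(b) Clearly $\mu$ is an $M$-cardinal and $\zeta(\mu)=\zeta$. Suppose that $E$ is applied to $M_\gamma$ on the branch and that $\kappa=\mathrm{crit}(E)<\mu<\nu(E)$.

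Choose $\xi<\zeta$ with $i(\xi)>\kappa$. Then $i_{0\gamma}(\xi)\ge\kappa$, since $i_{\gamma\alpha}$ is the identity below $\kappa$. Therefore
$$i(\xi)\ge i_{\gamma\alpha}(\kappa)\ge\nu(E)>\mu,$$
a contradiction. So $\mu$ is free, and (a) applies.

(c) Let $k$ be the final degree. For such $\gamma$ we have $\nu_\gamma\le\mathrm{crit}(i_{\gamma\alpha})<\rho_k(M_\gamma)$. By (T2), (T3) and Lemma 3.1(a),
$$\chi_M(\nu_\gamma)=\chi_{M_\gamma}(\nu_\gamma)=\mathrm{cf}(\rho_k(M_\gamma))=\mathrm{cf}(\rho_k(M)).\qquad∎$$

**Theorem 3.4.** *Let $\mathcal T$ be a tree on a base $P$.*

(1) *If $P$ is flat, then every model of $\mathcal T$ is flat.*

(2) *If $[0,\alpha]_T$ does not drop and $M_\alpha$ is flat, then $P$ is flat.*

*Consequently, if $P\le^*Q$ and $Q$ is flat, then $P$ is flat.*

*Proof.* (1) We show by induction on $\alpha$ that $M=M_\alpha$ is flat. Let $\delta$ be an $\omega_1$-limit of $M$.

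If $\delta<\mathrm{lh}(E_\beta)$ for some $\beta<\alpha$, then $M|\delta\trianglelefteq M_\beta$. The induction hypothesis and Lemma 3.2 supply the club.

So assume that $\delta\ge\mathrm{lh}(E_\beta)$ for all $\beta<\alpha$. Then $\delta\ge\nu_\alpha$. Define a club $D\subseteq\delta$ of free cardinals as follows.

- If $\delta>\nu_\alpha$, let $D$ be the set of $M$-cardinals in $[\nu_\alpha,\delta)$.
- If $\delta=\nu_\alpha$, the supremum defining $\nu_\alpha$ is not attained. So $\alpha$ is a limit of cofinality $\omega_1$. Let $D=\{\nu_\gamma:\gamma<_T\alpha,\ \gamma\text{ a limit}\}$.

If $[0,\alpha]_T$ drops, then $\chi_M$ is eventually constant on $D$. This follows from Lemma 3.1(b) in the first case and from Lemma 3.3(c) in the second.

Suppose that it does not drop, and let $i=i_{0\alpha}$. The map $\mu\mapsto\zeta(\mu)$ is nondecreasing on $D$. If it is eventually constant, then so is $\chi_M$, by Lemma 3.3(a).

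Otherwise $\bar\delta=\sup_{\mu\in D}\zeta(\mu)$ is an $\omega_1$-limit of $P$, and $\delta=\sup i[\bar\delta]$. Take a club $\bar C\subseteq\bar\delta$ of limit cardinals of $P$ witnessing flatness. Then $\{\sup i[\zeta]:\zeta\in\bar C\}$ is club in $\delta$. By Lemma 3.3(b) it witnesses flatness of $M$ at $\delta$.

(2) Let $\bar\delta$ be an $\omega_1$-limit of $P$, and let $i=i_{0\alpha}$. Then $\delta=\sup i[\bar\delta]$ is an $\omega_1$-limit of $M_\alpha$. Let $C\subseteq\delta$ witness flatness.

The map $\zeta\mapsto\sup i[\zeta]$ is continuous, increasing and cofinal from $\bar\delta$ to $\delta$. So the limit cardinals of $P$ that it sends into $C$ form a club in $\bar\delta$. By Lemma 3.3(b), this club witnesses flatness of $P$ at $\bar\delta$.

The last assertion follows from (1), Lemma 3.2 and (2). ∎

## 4. Proof of Theorem A

**Lemma 4.1.** *If $x\subseteq\theta$ and $x^\#$ exists, then every premouse in $L[x]$ is $\theta$-flat.*

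*Proof.* Let $I$ be the club class of Silver indiscernibles for $L[x]$ above $\theta$. We first show:

> $(*)$ If $\rho>\theta$ is regular in $L[x]$ and is not a limit point of $I$, then $\mathrm{cf}(\rho)=\omega$.

Let $\gamma=\sup((I\cap\rho)\cup\{\theta\})<\rho$. Let $c_0<c_1<\cdots$ be the first $\omega$ members of $I\setminus\rho$. By remarkability, every ordinal below $\rho$ is the value of a Skolem term at ordinals $\le\gamma$ and $c_0,\dots,c_n$, for some $n$.

For a fixed term and a fixed $n$, these values form a set of size at most $|\gamma|$ in $L[x]$. Those below $\rho$ are therefore bounded in $\rho$. So $\rho$ is a countable union of bounded sets, which proves $(*)$.

Now let $M\in L[x]$ be a premouse and let $\delta$ be an $\omega_1$-limit of $M$. Put $\rho=\mathrm{cf}^{L[x]}(\delta)$. In $L[x]$, choose a continuous increasing cofinal map $e:\rho\to\delta$ whose values are $M$-cardinals. Define
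$$h(\xi)=\mathrm{cf}^{L[x]}\big(e(\xi)^{+M}\big).$$
Then $\chi_M(e(\xi))=\mathrm{cf}(h(\xi))$. By $(*)$, this can exceed $\theta$ only if $h(\xi)\in I$.

The function $h$ is definable in $L[x]$ from $x$, ordinals $\le\theta$ and a finite set $p\subseteq I$. An indiscernible that is definable from $x$, ordinals $\le\theta$ and a finite subset of $I$ belongs to that subset.

If $\rho\le\theta$, then $h(\xi)\in I$ implies $h(\xi)\in p$. So the range of $e$ is the required club.

If $\rho>\theta$, then $\rho$ is a limit point of $I$, by $(*)$ and $\mathrm{cf}(\rho)=\omega_1$. Choose a club $D\subseteq I\cap\rho$ consisting of ordinals of cofinality $\omega$. For $\xi\in D$, if $h(\xi)\in I$ then $h(\xi)\in p\cup\{\xi\}$. So every value of $\chi_M$ above $\theta$ on $e[D]$ is the cofinality of a member of $p$. ∎

*Proof of Theorem A.* Let $N=K|\lambda^+$. By (K2) it is a small base, and $\lambda$ is an $\omega_1$-limit of $N$.

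The singular cardinals $\mu\in(\theta,\lambda)$ form a club in $\lambda$. By (K2), $\chi_N(\mu)=\mu^+$ for each of them. So $\chi_N$ takes uncountably many values above $\theta$ on every club in $\lambda$, and $N$ is not $\theta$-flat.

By Lemma 4.1, every set initial segment of $K^{L[x]}$ is $\theta$-flat. By Theorem 3.4, $N$ iterates past $K^{L[x]}$. Applying this inside $L[x^\#]$ gives (♣). ∎

*Proof of the Corollary.* Let $N=K|\aleph_{\omega_1+1}$ and $W=K^{L[x]}$. Both are iterable in $L[x,N]$. For $W$ this is (K1). For $N$, the correct branch through a tree $\mathcal T\in L[x,N]$ is characterized by (Q1) and (Q2). It therefore lies in $L[x,N]$, by $\Sigma^1_1$ absoluteness and homogeneity of the collapse.

Suppose $x^\#\notin L[x,N]$, and work in that model. Let $\tau=|N|$ and $\Lambda=\tau^{+\omega_1}$. By Jensen's covering lemma, every singular cardinal $\mu>\tau$ is singular in $L[x]$, and $\mu^{+L[x]}=\mu^+$. By (K2) in $L[x]$, also $\mu^{+W}=\mu^+$.

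Thus $W|\Lambda^+$ is not $\tau$-flat, while $N$ is trivially $\tau$-flat. Theorem 3.4 and (Cmp) give $N\le^*W|\Lambda^+$. The witnessing trees are also trees in $V$, contradicting Theorem A. ∎

## 5. Bounding successor cardinals of L[x]

**Proposition 5.1.** *Suppose there is no inner model with a Woodin cardinal. Let $x$ be a real, and suppose that $y=x^\#$ and $y^\#$ exist. Let*
$$N=(K|\aleph_{\omega_1+1})^{L[y]}.$$
*For every $y$-indiscernible $\kappa$, there is in $L[y]$ a tree $\mathcal T$ on $N$ of length $\kappa+1$ such that*
$$\delta(\mathcal T{\restriction}\kappa)=\kappa\quad\text{and}\quad\kappa^{+L[x]}\le o(M^{\mathcal T}_\kappa).$$

*Proof.* By indiscernibility it suffices to find one such $\kappa$. Let $\Omega=\omega_1^V$. It is inaccessible in $L[y]$, and the $y$-indiscernibles are club in it. We work in $L[y]$ and compute $\chi$ there.

Let $W=K^{L[x]}|\Omega$. By Theorem A, $N\not\le^*W$. So (Cmp) gives a tree $\mathcal T$ on $N$ of length $\Omega+1$, with last model $S$, and an iteration map $i:W\to R\trianglelefteq S$ with $o(R)=\Omega$. The models of $\mathcal T{\restriction}\Omega$ have size below $\Omega$, so $\delta(\mathcal T{\restriction}\Omega)=\Omega$.

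There is a club $C\subseteq\Omega$ of limit cardinals $\alpha$ of $W$ such that:

- $\alpha<_T\Omega$, and $(\alpha,\Omega]_T$ has no drop in model or degree;
- $\delta(\mathcal T{\restriction}\alpha)=\alpha$;
- $i[\alpha]\subseteq\alpha$.

Let $\alpha\in C$. Any wellorder $w\in W$ of $\alpha$ embeds, via $i$, into the wellorder $i(w){\restriction}\alpha\in R$. Together with (T2) this gives
$$\alpha^{+W}\le\alpha^{+R}=\alpha^{+S}=\alpha^{+M^{\mathcal T}_\alpha}\le o(M^{\mathcal T}_\alpha).\tag{1}$$
By Lemma 3.3(b), also $\chi_W(\alpha)=\chi_R(\alpha)=\chi_S(\alpha)$.

The function $\chi_S$ is eventually constant on $C$. If $[0,\Omega]_T$ drops, this is Lemma 3.3(c). If it does not, each $\alpha\in C$ is free for that branch, so $\chi_S(\alpha)=\chi_N(\zeta(\alpha))$. Here $\zeta$ is nondecreasing and bounded by $o(N)<\Omega$, hence eventually constant.

Let $\chi_0<\Omega$ be the eventual value. Choose a $y$-indiscernible $\kappa\in C$ above $\chi_0$ with $\chi_W(\kappa)=\chi_0$.

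Suppose $\kappa^{+W}<\kappa^{+L[x]}$. Then (K2) in $L[x]$ gives $\mathrm{cf}^{L[x]}(\kappa^{+W})=\kappa$. Since $\kappa$ is regular in $L[y]$, we get $\chi_W(\kappa)=\kappa>\chi_0$, a contradiction.

So $\kappa^{+W}=\kappa^{+L[x]}$. By (1), $\mathcal T{\restriction}(\kappa+1)$ is as required. ∎

## 6. Proof of Theorem B

Assume the hypotheses of Theorem B. Write $A=\{z:\varphi(z,r)\}$, where $\varphi$ is $\Pi^1_2$.

**Definition.** A *certificate* for a real $z$ consists of an ordinal $\kappa$ and a sequence $\langle H_n,U_n,P_n,\mathcal T_n:n<\omega\rangle$ with the following properties.

**(C1)** Each $H_n$ is a transitive model of ZFC⁻ + "$\kappa$ is inaccessible and $V_\kappa$ exists", and $H_n,U_n,\mathcal T_n\in H_{n+1}$. Also $z,r\in H_0$ and $H_0\models\varphi(z,r)$.

**(C2)** $U_n$ is a normal $H_n$-ultrafilter on $\kappa$, and $U_n\subseteq U_{n+1}$.

**(C3)** For each $f:\kappa\to\kappa$ in $H_n$, there is a wellorder $w\in H_{n+1}$ of $\kappa$ such that
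$$\{\xi<\kappa:f(\xi)<\mathrm{otp}(w{\restriction}\xi)\}\in U_{n+1}.$$

**(C4)** $P_n\in V_\kappa^{H_{n+1}}$ is a small base. In $H_{n+1}$, $\mathcal T_n$ is a tree on $P_n$ of length $\kappa+1$, with $\delta(\mathcal T_n{\restriction}\kappa)=\kappa$, whose last model has height at least $o(H_n)$.

Being a certificate for $z$ is a $\Sigma_1$ property, with parameter $r$.

**Lemma 6.1.** *The real $x$ has a certificate in which each $P_n$ is countable and iterable.*

*Proof.* Let $\kappa=\omega_1^V$ and $H_n=(H_{\kappa^+})^{L[x_n]}$. Let $I_n$ be the class of $x_n$-indiscernibles. Let $U_n$ consist of the subsets of $\kappa$ in $H_n$ that contain a tail of $I_n\cap\kappa$. This is the restriction of the club filter to $H_n$.

Obtain $P_n$ and $\mathcal T_n$ by applying Proposition 5.1 to $x_n$. Each $P_n$ is countable, and it is iterable by (K1). Conditions (C2) and (C4) are immediate. Condition (C1) holds because $\kappa^{+L[x_n]}<\kappa^{+L[x_{n+1}]}$ and $\Pi^1_2$ statements are downward absolute.

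For (C3), let $f:\kappa\to\kappa$ be in $H_n$. Let $s(\xi)$ be the least member of $I_n$ above $\xi$. By remarkability, $f(\xi)<s(\xi)$ on a tail of $I_n\cap\kappa$.

The function $s$ is definable in $L[x_{n+1}]$, and $s(\kappa)$ has cardinality $\kappa$ there. Choose a wellorder $w\in H_{n+1}$ of $\kappa$ of type $s(\kappa)$. Let $e:L[x_{n+1}]\to L[x_{n+1}]$ be the ultrapower map by $U_{n+1}$. Then
$$e(f)(\kappa)<s(\kappa)=\mathrm{otp}(e(w){\restriction}\kappa),$$
which is (C3). ∎

**Lemma 6.2.** *If $z$ has a certificate in which each $P_n$ is iterable, then $z\in A$.*

*Proof.* Put $H=\bigcup_nH_n$ and $U=\bigcup_nU_n$. Then $U$ is an amenable normal $H$-ultrafilter.

Iterate $(H,U)$, using functions in the current model and taking direct limits, for as long as the iterates are wellfounded. Write $j_{\beta\alpha}:H^\beta\to H^\alpha$ for the maps, and put $\kappa_\alpha=j_{0\alpha}(\kappa)$. We identify wellfounded parts with transitive sets.

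The maps are $\Sigma_0$-elementary, and $H^\alpha$ is the union of the models $j_{0\alpha}(H_n)$. The maps fix $z$, $r$ and each $P_n$. The remaining requirements in (C1)–(C4) are bounded statements about members of the sequence. So their images hold in $H^\alpha$.

We prove by induction that $H^\alpha$ is wellfounded. Assume that $\alpha>0$ and that all earlier iterates are transitive.

*Step 1: $\kappa_\alpha$ is in the wellfounded part.*

If $\alpha$ is a limit, the predecessors of $\kappa_\alpha$ are just the ordinals below $\sup_{\beta<\alpha}\kappa_\beta$.

If $\alpha=\beta+1$, each predecessor of $\kappa_\alpha$ has the form $[f]$, with $f:\kappa_\beta\to\kappa_\beta$ in $H^\beta$. By (C3),
$$[f]<[\xi\mapsto\mathrm{otp}(w{\restriction}\xi)]$$
for some wellorder $w\in H^\beta$ of $\kappa_\beta$. By normality, the predecessors of the right side are ordered isomorphically to $w$. This is a true wellorder, since it is a wellorder in a transitive model of ZFC⁻. So every predecessor of $\kappa_\alpha$ is in the wellfounded part, and hence so is $\kappa_\alpha$.

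*Step 2: for each $n$, the ordinals of $j_{0\alpha}(H_n)$ are wellfounded.*

Let $G=j_{0\alpha}(H_{n+1})$, an $\omega$-model of ZFC⁻. Let $\mathcal T=j_{0\alpha}(\mathcal T_n)$ and $\mathcal S=\mathcal T{\restriction}\kappa_\alpha$.

Each proper initial segment of $\mathcal S$ belongs to $V^G_{\kappa_\alpha}$, which is transitive by Step 1. So $\mathcal S$ really is a tree on $P_n$, with $\delta(\mathcal S)=\kappa_\alpha$. Also $b=[0,\kappa_\alpha)_T$ really is a cofinal branch of $\mathcal S$. The last model of $\mathcal T$, as computed in $G$, is isomorphic to the direct limit $M_b^{\mathcal S}$.

Since $P_n$ is iterable, $\mathcal S$ has a cofinal wellfounded branch $c$. By (Q1), $Q(\mathcal S)\trianglelefteq M_c^{\mathcal S}$. We show that $b=c$.

By (Q1) inside $G$, there is a $G$-ordinal $\xi$ such that, in $G$, the level $J_\xi(M(\mathcal S))$ is the least one killing $\kappa_\alpha$ and is an initial segment of the last model of $\mathcal T$.

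Suppose $\xi$ is not in the wellfounded part of $G$, and let $\eta$ be the height of that part. By Ville's lemma [B, II.8], the wellfounded part is admissible. It contains $M(\mathcal S)$, so $J_\eta(M(\mathcal S))$ satisfies KP. No earlier level kills $\kappa_\alpha$. Hence $\kappa_\alpha$ is Woodin in $J_\eta(M(\mathcal S))$, and
$$J_\eta(M(\mathcal S))\trianglelefteq Q(\mathcal S)\trianglelefteq M_c^{\mathcal S}.$$
By (It), this premouse is iterable, contradicting (H).

So $\xi$ is a true ordinal, and $Q(\mathcal S)$ is an initial segment of $M_b^{\mathcal S}$. By (Q2), $b=c$. Thus $M_b^{\mathcal S}$ is wellfounded. By (C4), its ordinals include those of $j_{0\alpha}(H_n)$. This completes Step 2.

Every ordinal of $H^\alpha$ lies in some $j_{0\alpha}(H_n)$, so $H^\alpha$ is wellfounded. This completes the induction.

Finally, $j_{0\omega_1}(H_0)$ is a transitive model of ZFC⁻ + $\varphi(z,r)$ containing every countable ordinal. By Shoenfield absoluteness, $\varphi(z,r)$ holds. ∎

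*Proof of Theorem B.* Let $\Psi(N,r)$ be the following $\Sigma_1$ statement.

> There are a real $z$ and a certificate for $z$, with bases $P_n$. For each $n$ there are a tree on $N$ with a last model, and an elementary embedding of $P_n$ into an initial segment of that model.

Let $N=K|\aleph_{\omega_1+1}$, and take the certificate from Lemma 6.1. Each $P_n$ is countable, hence vacuously $\omega$-flat. As in the proof of Theorem A, $N$ is not $\omega$-flat. By Theorem 3.4 and (Cmp), $P_n\le^*N$. So $\Psi(N,r)$ holds in $V$.

Let $g\subseteq\mathrm{Col}(\omega,o(N))$ be generic over $V$. Then $\Psi(N,r)$ holds in $V[g]$, and $N$ is countable in $K[g]$. By Lévy–Shoenfield absoluteness, $\Psi(N,r)$ holds in $K[g]$. So some condition forces it over $K$.

Inside $K$, take a countable elementary submodel of a sufficiently large rank initial segment reflecting this fact. Collapse it, and choose a generic over the collapse containing the image of that condition. By upward absoluteness, we obtain a countable premouse $\bar N\in K$ that embeds elementarily into $N$, such that $K\models\Psi(\bar N,r)$.

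Take witnesses in $K$: a real $z$, a certificate with bases $P'_n$, and the trees and embeddings. These remain witnesses in $V$. By (It), $\bar N$ is an iterable small base in $V$. By (It) again, each $P'_n$ is iterable in $V$. Lemma 6.2 gives $z\in A$, so $A\cap K\neq\emptyset$.

Finally, suppose every real has a sharp. Then every true $\Sigma^1_3$ statement with a parameter in $K$ has a witness in $K$, and so holds in $K$. The converse is Shoenfield absoluteness. ∎
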